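\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[top=25mm,bottom=20mm,left=30mm,right=30mm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newenvironment{claim}[1]
{\par\addvspace{\medskipamount}\noindent\emph{#1.}\em\ \ignorespaces}
{\normalfont\par\addvspace{\medskipamount}}

\newcommand{\pre}{\preccurlyeq}

\begin{document}

\title[Quasipositive Garside structures]
{Quasipositive Garside structures on Artin groups of types $A$, $D$ and $E$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An Artin group of finite type has two standard Garside structures,
the classical one and the dual one.
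We show that in types $A$, $D$ and $E$ they are, up to conjugation,
the only Garside structures whose atoms are conjugates of the standard generators.
More generally, a monoid of quasipositive elements is classical or dual
as soon as it defines a lattice order and contains such conjugates
whose product is a Coxeter element.
Neither homogeneity nor finite generation is assumed.

It follows that for $n\geqslant 4$ the periodic braid
$\varepsilon=(\sigma_{n-1}\cdots\sigma_1)\sigma_1$
is not the Garside element of any quasipositive Garside structure on $B_n$.
For this class of structures, this gives a negative answer to a question of Bessis.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma$ be a Dynkin diagram of type $A$, $D$ or $E$ with $r\geqslant 2$ vertices.
Its Artin group is
$$
G=\left\langle \sigma_1,\ldots,\sigma_r \left|
\begin{array}{ll}
\sigma_i\sigma_j\sigma_i=\sigma_j\sigma_i\sigma_j & \mbox{if $i$ and $j$ are joined in $\Gamma$},\\
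\sigma_i\sigma_j=\sigma_j\sigma_i & \mbox{otherwise}
\end{array}
\right.\right\rangle .
$$
For $\Gamma=A_{n-1}$ this is the braid group $B_n$.
A conjugate of a generator $\sigma_i$ is called a \emph{braid reflection}.
In $B_n$ these are the positive half twists along arbitrary arcs.
A product of braid reflections is called \emph{quasipositive}.
The products of $\sigma_1,\ldots,\sigma_r$ in all possible orders are conjugate to each other,
and we call their conjugates \emph{Coxeter elements}.

Computations in $G$ usually rest on one of two Garside structures,
the \emph{classical} one~\cite{Gar69,BS72,Del72}
and the \emph{dual} one~\cite{BKL98,BW02,Bes03}.
In both, the atoms are braid reflections.
Bessis~\cite{Bes06} asked why there should be two natural structures,
and how many more remain to be found.

The choice of structure matters for the conjugacy problem,
as one sees from the \emph{periodic} braids, those having a central power.
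Each of them is conjugate to a power of
$\delta=\sigma_{n-1}\cdots\sigma_1$ or of $\varepsilon=\delta\sigma_1$.
Since $\delta$ is the Garside element of the dual structure,
the super summit sets of its powers are singletons there.
For $\varepsilon$ neither structure behaves so well.
Birman, Gebhardt and Gonz\'alez-Meneses~\cite{BGG07} found $(n-2)2^{n-3}$ elements
in the classical super summit set of $\varepsilon$.
Lee and Lee~\cite{LL16}, whose paper is our starting point, found
$n{n-1\choose d-1}/d$ elements in the dual super summit set of $\varepsilon^d$,
where $d$ is a proper divisor of $n-1$.
These large sets would disappear in a structure with Garside element $\varepsilon$.

\medskip\noindent\textbf{Question.}\ \
(a) Does $G$ have a third Garside structure whose atoms are braid reflections?
(b) Does $B_n$ have a Garside structure whose Garside element is $\varepsilon$?
\medskip

Part (b) is a case of a question of Bessis~\cite[Question 4]{Bes06},
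which asks whether every periodic element of a Garside group
is the Garside element of some Garside structure.
Lee and Lee~\cite{LL08} gave a Garside group for which this fails.
For $B_n$ it is known that $\varepsilon$ becomes a Garside element
in a subgroup of index $n$, or in a Garside groupoid~\cite{Bes06,BGG07}.

Our main theorem bears on both parts.
Let us call a monoid $M\subseteq G$ a \emph{lattice cone} if its elements are quasipositive
and the relation $g^{-1}h\in M$ is a lattice order on $G$.
A Garside structure is called \emph{quasipositive} if its monoid
consists of quasipositive elements. This monoid is then a lattice cone.

\medskip\noindent\textbf{Theorem \ref{thm:main}.}\ \ {\itshape
Let $G$ be an Artin group of type $A$, $D$ or $E$, and let $M$ be a lattice cone in $G$.
Suppose that $M$ contains braid reflections $t_1,\ldots,t_r$
whose product is a Coxeter element.
Then $M$ is conjugate to the classical monoid or to the dual monoid.}
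\medskip

Here $M$ need not be homogeneous or finitely generated.
For Garside structures, the fact that Coxeter elements are periodic
supplies the $t_i$ in the two situations of the Question.

\medskip\noindent\textbf{Corollary \ref{cor:two}.}\ \ {\itshape
Up to conjugation, the classical and dual monoids are the only Garside monoids
with group of fractions $G$ that are generated by braid reflections.}

\medskip\noindent\textbf{Corollary \ref{cor:eps}.}\ \ {\itshape
If $r\geqslant 3$, the exponent sum of the Garside element of a quasipositive
Garside structure on $G$ is not coprime to $r$.
In particular, for $n\geqslant 4$, no quasipositive Garside structure on $B_n$
has Garside element $\varepsilon$.}
\medskip

The closest earlier result that we know of is due to Han and Ko~\cite{HK02}.
They considered positive presentations of $B_n$ attached to graphs with straight edges,
and showed that the presented monoid embeds in $B_n$ essentially only
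for the classical and the band presentations.
We allow arbitrary arcs, arbitrary relations and atoms that are not half twists,
and we treat the types $D$ and $E$ by the same argument.

The proof has two steps.
First we show that every factorization of a Coxeter element into braid reflections
already lies in the dual monoid, so that it is a maximal chain of noncrossing partitions.
For this we use the faithful action of $G$ on complexes over the zigzag algebra.
Then we study the least common multiples of the factors in $M$.
The lattice property forces them to be all of the classical form or all of the dual form,
and they determine $M$.

We point out two limits.
Part (b) of the Question remains open for Garside structures that are not quasipositive.
And Corollary~\ref{cor:two} does not extend to all finite types:
Example~\ref{ex:B2} gives a third structure in type $B_2$.

\section{Preliminaries}

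In this section we fix notation and collect the facts on Garside structures that we need.
See \cite{DP99,Deh02} for the general theory.

\subsection{Lattice cones}

Let $\deg\colon G\to\mathbb Z$ be the exponent sum,
and let $Q$ be the monoid of quasipositive elements.
An element of $Q$ of degree $k$ is a product of exactly $k$ braid reflections.
For a lattice cone $M$ we write $g\pre h$, and say that $g$ \emph{divides} $h$,
if $g^{-1}h\in M$.
The join is denoted by $\vee$, and it is preserved by left multiplication.

The next lemma is a form of Dehornoy's word reversing~\cite{Deh02}.

\begin{lemma}\label{lem:rev}
Let $M$ be a lattice cone, let $M_0$ be a monoid generated by a set $S$,
and let $\varphi\colon M_0\to M$ be a homomorphism with $\deg\varphi(s)=1$ for $s\in S$.
Call a pair $u,v\in M_0$ \emph{good} if there are $u',v'\in M_0$ with
$uu'=vv'$ and $\varphi(uu')=\varphi(u)\vee\varphi(v)$.
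Suppose that all pairs in $S$ are good.
\begin{enumerate}
\item All pairs in $M_0$ are good.
\item If $\varphi$ is an inclusion and $G=M_0^{-1}M_0$, then $M=M_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We use induction on the degree of $J=\varphi(u)\vee\varphi(v)$.
We may assume $u=au_1$ and $v=bv_1$ with $a,b\in S$.
Choose $w=aa'=bb'$ with $\varphi(w)=\varphi(a)\vee\varphi(b)$, so that $\varphi(w)\pre J$.
Since $\varphi(a)(\varphi(u_1)\vee\varphi(a'))\pre J$, the pair $u_1,a'$ is good.
This gives an equality $uu_2=wu_3$ in $M_0$ whose image is $\varphi(u)\vee\varphi(w)$.
Likewise we obtain $vv_2=wv_3$ with image $\varphi(v)\vee\varphi(w)$.
Now $J=\varphi(w)(\varphi(u_3)\vee\varphi(v_3))$, so the pair $u_3,v_3$ is good,
say $u_3u_4=v_3v_4$.
Then $uu_2u_4=vv_2v_4$ has image $J$.

(2) Write $g\in M$ as $u^{-1}v$ with $u,v\in M_0$.
Then $u\vee v=v$, so $v=uu'$ for some $u'\in M_0$ by (1).
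Hence $g=u'\in M_0$.
\end{proof}

\subsection{The classical and dual structures}

Let $W$ be the Weyl group of $\Gamma$, and let $\bar g$ be the image of $g\in G$ in $W$.
For a braid reflection $t$, let $\alpha_t$ be a root of $\bar t$; it is defined up to sign.
Roots have squared length $2$,
so two independent roots have inner product $0$ or $\pm1$.

We use the following facts from~\cite{Car72}.
If $w$ is a product of $k$ reflections with independent roots,
then these roots span the image of $w-1$;
hence $w$ is not a product of fewer reflections.
In a factorization of a Coxeter element of $W$ into $r$ reflections the roots are independent.
The centralizer of a Coxeter element in $W$ is the cyclic group that it generates.

The \emph{classical monoid} is generated by the $\sigma_i$,
and their least common multiple is denoted by $\Delta$.
Its degree is $rh/2$, where $h$ is the Coxeter number.
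The group $G$ is torsion free, and its center is infinite cyclic,
generated by a power of a Coxeter element~\cite{BS72,Del72}.

Split the vertices of $\Gamma$ into two independent sets $I_+$ and $I_-$,
and number those of $I_+$ first.
From now on
$$\delta=\sigma_1\sigma_2\cdots\sigma_r .$$
By a \emph{factorization} of an element we always mean
a sequence of braid reflections with that product.
A \emph{Hurwitz move} replaces consecutive terms $(a,b)$ by $(b,b^{-1}ab)$ or by $(aba^{-1},a)$.
Let $T$ be the set of all terms of the factorizations of $\delta$
obtained from $(\sigma_1,\ldots,\sigma_r)$ by Hurwitz moves.
The \emph{dual monoid} is the monoid generated by $T$.

\begin{theorem}[Bessis~\cite{Bes03}]\label{thm:dual}
\mbox{}
\begin{enumerate}
\item The map $t\mapsto\bar t$ is a bijection from $T$ to the set of reflections of $W$.
\item Any two factorizations of $\delta$ with terms in $T$ are related by Hurwitz moves.
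\item The dual monoid is a Garside monoid with group of fractions $G$.
The least common multiple of its atoms is the Garside element $\delta$.
\end{enumerate}
\end{theorem}

Since the center of $G$ is cyclic, it follows from~\cite{Pic01} that
the Garside elements of the classical and dual monoids are exactly
the positive powers of $\Delta$ and of $\delta$, respectively.

\subsection{Periodic elements}

The following averaging argument is a variant of those used for periodic elements
in~\cite{Bst99,Bes06,LL11}.

\begin{lemma}\label{lem:per}
Let $(G,M,D)$ be a quasipositive Garside structure, and let $e=\gcd(r,\deg D)$.
Then some conjugate of $\delta$ is a product of $r/e$ elements of $M$, each of degree $e$.
\end{lemma}

\begin{proof}
Put $p=r/e$ and $q=(\deg D)/e$.
Both $\delta$ and $D$ have central powers, and $\deg$ is injective on the center.
Hence $\delta^{mq}=D^{mp}$ for some $m\geqslant1$.
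For $j\in\mathbb Z$ define
$$
v_j=\bigvee_{k\in\mathbb Z}\delta^k D^{\lfloor (j-kp)/q\rfloor}.
$$
The $k$-th term depends only on $k$ modulo $mq$, so the join is finite.
Right multiplication by $D$ preserves joins because $D^{-1}MD=M$.
Therefore
$$v_j\pre v_{j+1},\qquad \delta v_j=v_{j+p},\qquad v_jD=v_{j+q}.$$
The elements $u_j=v_j^{-1}v_{j+1}$ lie in $M$
and satisfy $u_{j+p}=u_j$ and $u_{j+q}=D^{-1}u_jD$.
As $p$ and $q$ are coprime, they all have the same degree.
Finally $v_0^{-1}\delta v_0=u_0u_1\cdots u_{p-1}$, so this degree is $r/p=e$.
\end{proof}

\section{Factorizations of $\delta$}

The group $G$ has infinitely many braid reflections.
In this section we show that only those of $T$ can occur in a factorization of $\delta$.

\subsection{The zigzag algebra}

Replace each edge of $\Gamma$ by two opposite arrows.
The \emph{zigzag algebra} $Z$ is the quotient of the resulting path algebra over $\mathbb C$
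in which the paths of length two between distinct vertices and all longer paths are zero,
and any two closed paths of length two at the same vertex are equal.
It is graded by path length, and it is self-injective and not semisimple.
All modules below are graded and finite dimensional, maps have degree zero,
and complexes are bounded and considered up to homotopy.
A \emph{shift} of a complex is a shift of its homological and internal degrees.

Let $e_i$ be the idempotent at the vertex $i$, let $P_i=Ze_i$, and let
$$R_i=\bigl(Ze_i\otimes_{\mathbb C}e_iZ\longrightarrow Z\bigr)$$
be the complex of bimodules given by multiplication, with $Z$ in homological degree $0$.
An unadorned $\otimes$ is taken over $Z$.
Parts (1) and (2) of the next theorem are standard, see \cite{KS02,HuK01}.
Part (3) is due to Brav and Thomas~\cite{BT11}; see \cite{LQ21} for this form.

\begin{theorem}\label{thm:zig}
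\mbox{}
\begin{enumerate}
\item The complexes $R_i$ are invertible and satisfy the relations of $G$.
Hence each $g\in G$ determines a complex $R_g$, with $R_g\otimes R_{g'}\simeq R_{gg'}$.
Its terms are projective as left modules and as right modules.
\item If $t=g\sigma_ig^{-1}$ and $E=R_g\otimes P_i$, then $R_t\otimes-$
is the spherical twist along $E$. This functor depends only on $E$ up to isomorphism and shift.
\item The action of $G$ on the homotopy category of projective $Z$-modules is faithful.
\end{enumerate}
\end{theorem}

For each braid reflection $t$ we choose an expression $t=g\sigma_ig^{-1}$
and put $E_t=R_g\otimes P_i$.
This complex is indecomposable.
By (2) and (3), if $E_t$ is isomorphic to a shift of $E_{t'}$, then $t=t'$.

\begin{proposition}\label{prop:fact}
All terms of every factorization of $\delta$ belong to $T$.
\end{proposition}

\begin{proof}
Let $T'\supseteq T$ be the set of all terms of factorizations of $\delta$.
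By Theorem~\ref{thm:dual}(1) it suffices to show that
$T'$ has at most as many elements as there are positive roots.
Let $t\in T'$.
Hurwitz moves can bring any term, unchanged, to the last place.
So we may write $\delta=t_1\cdots t_r$ with $t_r=t$.

Since $e_iZe_j=0$ for distinct $i,j$ in the same set $I_\pm$, the complex
$R_\delta=R_1\otimes\cdots\otimes R_r$ is
\begin{equation}\label{eq:Rdelta}
\bigoplus_{i\in I_+,\ j\in I_-}Ze_i\otimes_{\mathbb C}e_iZe_j\otimes_{\mathbb C}e_jZ
\longrightarrow
\bigoplus_{i}Ze_i\otimes_{\mathbb C}e_iZ
\longrightarrow Z .
\end{equation}
Let $\iota\colon Z\to R_\delta$ be the inclusion of the last term.
Its cone is equivalent to the complex $K$ formed by the first two terms.

\begin{claim}{Claim 1}
The map $\iota\otimes E_t\colon E_t\to R_\delta\otimes E_t$ is null-homotopic.
\end{claim}

\begin{proof}[Proof of Claim 1]
Let $\iota_i\colon Z\to R_i$ be the inclusion.
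For a braid reflection $s=g\sigma_ig^{-1}$, tensoring $\iota_i$ with $R_g$ on the left
and $R_{g^{-1}}$ on the right gives a map $\iota_s\colon Z\to R_s$.
Its cone is equivalent to a complex of projective bimodules.
The differential of $R_i\otimes P_i$ is the split surjection
$P_i\otimes_{\mathbb C}e_iZe_i\to P_i$.
Hence $\iota_i\otimes P_i$ is null-homotopic, and so is $\iota_s\otimes E_s$.

Consider the composite
$$
\iota'\colon Z\longrightarrow R_{t_r}\longrightarrow R_{t_{r-1}}\otimes R_{t_r}
\longrightarrow\cdots\longrightarrow R_{t_1}\otimes\cdots\otimes R_{t_r}\simeq R_\delta
$$
of the maps induced by $\iota_{t_r},\ldots,\iota_{t_1}$.
It begins with $\iota_t$, so $\iota'\otimes E_t$ is null-homotopic.
By the octahedral axiom, the cone of $\iota'$ is equivalent to a complex of projective bimodules.
If $\iota'$ were null-homotopic, a shift of $Z$ would be a direct summand of this cone,
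and $Z$ would have finite global dimension.
This is impossible for a self-injective algebra that is not semisimple.

A chain map from $Z$ to the complex (\ref{eq:Rdelta}) is given by
a central element of $Z$ of degree zero, that is, by a scalar.
Thus $\iota'$ is a nonzero multiple of $\iota$, and the claim follows.
\end{proof}

By Claim 1, a shift of $E_t$ is a direct summand of $K\otimes E_t$.
Let $\Lambda\subseteq Z$ be the subalgebra spanned by the $e_i$
and the spaces $e_iZe_j$ with $i\in I_+$ and $j\in I_-$.
It is the path algebra of a bipartite orientation of $\Gamma$.
By Gabriel's theorem its indecomposable modules, up to shift, are indexed by the positive roots.
Let $Y_\alpha$ be a projective resolution of the one indexed by $\alpha$.

\begin{claim}{Claim 2}
$E_t$ is isomorphic to a shift of $Z\otimes_\Lambda Y_\alpha$ for some positive root $\alpha$.
\end{claim}

\begin{proof}[Proof of Claim 2]
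The differential of $K$ involves only multiplication by elements of $\Lambda$.
Hence $K=Z\otimes_\Lambda K_0\otimes_\Lambda Z$
for a complex $K_0$ of projective $\Lambda$-bimodules.
So $K\otimes E_t=Z\otimes_\Lambda Y$,
where $Y=K_0\otimes_\Lambda E_t$ is a complex of projective $\Lambda$-modules.
As $\Lambda$ is hereditary, $Y$ is equivalent to a direct sum of shifts of the $Y_\alpha$.

There is an algebra retraction $Z\to\Lambda$ with nilpotent kernel.
The functor $\Lambda\otimes_Z-$ sends $Z\otimes_\Lambda Y_\alpha$ back to $Y_\alpha$,
and it sends a nonzero minimal complex of projectives to a nonzero minimal complex.
Therefore $Z\otimes_\Lambda Y_\alpha$ is indecomposable.
The claim now follows from the Krull--Schmidt theorem.
\end{proof}

Since $E_t$ up to shift determines $t$, Claim 2 gives an injection
from $T'$ to the set of positive roots.
\end{proof}

The complexes $Z\otimes_\Lambda Y_\alpha$ are the linear complexes by which
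Licata and Queffelec~\cite{LQ21} describe the dual monoid.
The zigzag algebra will not be used again.

\subsection{Exceptional sequences}

\begin{definition}
A sequence $(t_1,\ldots,t_k)$ of braid reflections is \emph{exceptional}
if it is an initial segment of a factorization of a Coxeter element.
\end{definition}

The roots of an exceptional sequence are independent.
The property of being exceptional is preserved by Hurwitz moves and by conjugation.
It is therefore preserved by passing to a subsequence,
since unwanted terms can be moved to the end.
It is also preserved by the \emph{rotation} $(t_1,\ldots,t_k)\mapsto(t_2,\ldots,t_k,t_1)$,
which is a sequence of Hurwitz moves followed by a conjugation.

\begin{lemma}\label{lem:pair}
Let $(a,b)$ be exceptional.
\begin{enumerate}
\item If $\alpha_a$ and $\alpha_b$ are orthogonal, then $ab=ba$.
\item Otherwise $aba=bab$, and the only factorizations of $ab$ are
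$(a,b)$, $(b,m)$ and $(m,a)$, where $m=b^{-1}ab=aba^{-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
After a conjugation, $(a,b)$ begins a factorization of $\delta$.
By Proposition~\ref{prop:fact} the terms of all factorizations of $ab$ lie in $T$,
so they are determined by their images in $W$.
This applies to $a$, $b$, $b^{-1}ab$ and $aba^{-1}$.
It gives $b^{-1}ab=a$ in the first case and $b^{-1}ab=aba^{-1}$ in the second.
In the second case, the root of any term lies in the plane spanned by $\alpha_a$ and $\alpha_b$,
so the term is $a$, $b$ or $m$.
\end{proof}

In case (2) we call $a$ and $b$ \emph{adjacent}.
The \emph{diagram} of an exceptional sequence is the graph on its terms
in which adjacent terms are joined.
The sequence orients each edge from the earlier term to the later one.
Orderings that give the same orientation differ by exchanging commuting terms,
and a rotation turns a source into a sink.
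The following is Pretzel's criterion~\cite{Pre86} for such reorientations.

\begin{lemma}\label{lem:flip}
Consider an exceptional sequence with connected diagram, and a second orientation of the diagram.
Suppose that along each chordless cycle the two orientations have
the same number of edges pointing in the direction of travel.
Then the second orientation comes from a reordering of the sequence
which is exceptional and has a conjugate product.
\end{lemma}

\begin{proof}
Every cycle is a sum of chordless cycles.
Hence there is an integer function $f$ on the vertices, with minimum $0$, such that for each edge
from $u$ to $v$ the difference $f(u)-f(v)$ is $1$ if the edge is to be reversed and $0$ if not.
If $f\ne0$, the earliest term at which $f$ is maximal is a source.
Commute it to the front, rotate, and lower $f$ by one at this term.
The new function has the same property for the new sequence.
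Repeat until $f=0$.
\end{proof}

In particular, if the diagram is a tree, every ordering of the terms is exceptional.

\section{The classification of lattice cones}

Throughout this section, $M$ is a lattice cone in $G$.

\subsection{Two and three braid reflections}

If two distinct braid reflections $a,b\in M$ commute, then $a\vee b=ab$ for degree reasons.
For adjacent ones there are three possibilities.

\begin{lemma}\label{lem:three}
Let $(a,b)$ be an exceptional pair of adjacent elements of $M$.
Then $a\vee b$ is equal to $ab$, $ba$ or $aba$.
\end{lemma}

\begin{proof}
The join divides $aba=bab$, so it has degree $2$ or $3$.
In the latter case it equals $aba$.
In the former case $a\vee b=ax=by$ and $(a\vee b)z=aba$
for braid reflections $x$, $y$ and $z$.
Then $ba=xz$ and $ab=yz$.
If $z=a$, then $by=ab$; if $z=b$, then $ax=ba$.
Otherwise Lemma~\ref{lem:pair}, applied to $(b,a)$ and to $(a,b)$, gives $x=a$ and $y=b$.
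Then $a^2=b^2$ commutes with $a$ and $b$, and $(ab)^3=aba\cdot aba=a^6$.
Thus $(aba^{-2})^3=1$.
Since $G$ is torsion free we get $b=a$, a contradiction.
\end{proof}

We write $a\to b$ if $a\vee b=ab$, and we call the pair \emph{braided} if $a\vee b=aba$.
Note that $a\to b$ holds if and only if $m=b^{-1}ab$ lies in $M$.
In this case $ab=bm=ma$ shows that
$$a\to b\to m\to a .$$
If $a\to b$ does not hold, then $ba\pre a\vee b$.

\begin{lemma}\label{lem:forced}
Let $(a,b,t_3,\ldots,t_k)$ be exceptional with product $w$, where $a,b\in M$ are adjacent.
If $a\pre w$ and $b\pre w$, then $a\to b$.
\end{lemma}

\begin{proof}
Otherwise $ba\pre w$, so $(ba)^{-1}w$ is a product of $k-2$ braid reflections.
Since $\bar a\bar b$ has order three, the image of $(ba)^{-1}w$ in $W$ is
$\bar b\bar a\bar t_3\cdots\bar t_k$.
This is a product of $k$ reflections with independent roots, a contradiction.
\end{proof}

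The next lemma is the reason why the classical and the dual relations cannot be mixed.

\begin{lemma}\label{lem:path}
Let $(a,x,u)$ be an exceptional sequence in $M$ whose diagram is a path with middle vertex $x$.
\begin{enumerate}
\item Suppose that $a\to x$, and put $y=x^{-1}ax$.
Then either $x\to u$ and $y\to u$, or $u\to x$ and $u\to y$.
\item If one of the two edges is braided, then so is the other.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $y\in M$ and $a\vee x=a\vee y=ax=xy=ya$.
The element $y$ is adjacent to $u$, and the sequences
$(y,u,a)$, $(u,y,a)$ and $(y,u,x)$ are exceptional.
Since $a\vee u=au$, the join $J=a\vee x\vee u$ equals
$$J=ax\vee au=a(x\vee u).$$
It is divisible by $y$ and by $u$.

If $x\to u$, then $J=axu=yua$, so $y\to u$ by Lemma~\ref{lem:forced}.
If $u\to x$, then $J=aux=uya$, so $u\to y$ by the same lemma.

Suppose that $x$ and $u$ are braided. Then $J=axux=x\cdot yux$.
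As $xu\pre x\vee u\pre J$, both $y$ and $u$ divide $yux$, so $y\to u$.
Hence $v=u^{-1}yu$ lies in $M$, and $y\vee u=uv$.
The pair $(a,v)=u^{-1}(a,y)u$ is exceptional and adjacent.
Now
$$J=a\vee y\vee u=ua\vee uv=u(a\vee v),$$
and so $a\vee v=u^{-1}axux=axu$.
By Lemma~\ref{lem:three} this element of degree three must be $ava$.
But $\bar a\bar v\bar a$ is a reflection and $\bar a\bar x\bar u$ is not.

(2) By symmetry it suffices to show that $x,u$ are not braided when $a,x$ are not braided.
If $a\to x$, this is part of (1).
If $x\to a$, then $x'=a^{-1}xa$ lies in $M$, and $a\to x'$ with $x'^{-1}ax'=x$.
Apply (1) to the sequence $(a,x',u)=a^{-1}(a,x,u)a$.
\end{proof}

\subsection{Cycles}

The diagram of a factorization of $\delta$ can contain triangles,
and in types $D$ and $E$ it can contain longer chordless cycles.
We now compare the arrows $\to$ along such a cycle with the order of the sequence.
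Indices are taken modulo the length of the cycle.

\begin{lemma}\label{lem:forward}
Let $(a_1,\ldots,a_k)$, $k\geqslant3$, be an exceptional sequence in $M$
whose diagram is the cycle with edges $\{a_i,a_{i+1}\}$.
Then $a_k\to a_1$ or $a_{k-1}\to a_k$.
\end{lemma}

\begin{proof}
Put $u=a_1\cdots a_{k-2}$, $v=a_2\cdots a_{k-1}$ and
$$P=a_1\cdots a_k\,a_1\cdots a_{k-2}.$$
We first check that $P$ is unchanged when all indices are increased by one.
(This is the cycle relation of \cite{Ser93,GM17}.)
Let $b=va_kv^{-1}$. The sequence $(a_1,b,a_2,\ldots,a_{k-1})$ is exceptional,
and $\alpha_b=\pm\alpha_{a_2}\pm\cdots\pm\alpha_{a_k}$.
The inner product of $\alpha_b$ with $\alpha_{a_1}$ is $\pm1\pm1$, so it is zero.
Thus $b$ commutes with $a_1$.
The braid relations along the path $a_1,\ldots,a_{k-1}$ give $a_1vu=vua_{k-1}$.
Since $P=a_1bvu$, we obtain $a_1P=Pa_{k-1}$. Hence
$$P=a_1^{-1}Pa_{k-1}=a_2\cdots a_k\,a_1\cdots a_{k-1}.$$
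The same argument applies to the rotations of the sequence.
Consequently every $a_i$ divides $P$.

Suppose that $a_k\to a_1$ does not hold, and put $P_j=(a_1\cdots a_j)^{-1}P$.
Then $a_1a_k\pre a_1\vee a_k\pre P$, so $a_k\pre P_1$.
Suppose that $a_k\pre P_j$ with $1\leqslant j\leqslant k-3$.
The element $a_{j+1}$ also divides $P_j$, and it commutes with $a_k$.
Hence $a_{j+1}a_k\pre P_j$, that is, $a_k\pre P_{j+1}$.
We conclude that both $a_{k-1}$ and $a_k$ divide
$P_{k-2}=a_{k-1}a_ka_1\cdots a_{k-2}$.
This is the product of a rotation of our sequence,
so $a_{k-1}\to a_k$ by Lemma~\ref{lem:forced}.
\end{proof}

\begin{proposition}\label{prop:cycle}
Let $a_1,\ldots,a_k\in M$, $k\geqslant 3$, be the terms, in some order, of an exceptional sequence
whose diagram is the cycle with edges $\{a_i,a_{i+1}\}$.
Let $p$ be the number of indices $i$ such that $a_i$ precedes $a_{i+1}$ in the sequence.
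\begin{enumerate}
\item If $k=3$, then no edge is braided.
\item If no edge is braided, then $a_i\to a_{i+1}$ holds for exactly $p$ indices $i$.
\end{enumerate}
\end{proposition}

\begin{proof}
We have $1\leqslant p\leqslant k-1$.
The statement is not affected if we traverse the cycle in the other direction,
which replaces $p$ by $k-p$.

Let $k=3$. We may assume that the sequence is $(a_1,a_2,a_3)$, so that $p=2$.
By Lemma~\ref{lem:forward} we may assume, after a rotation, that $a_1\to a_2$.
Put $y=a_2^{-1}a_1a_2$. Then $(y,a_1,a_3)$ is exceptional.
The inner product of $\alpha_y$ with $\alpha_{a_3}$ is $\pm1\pm1$, hence zero,
so its diagram is a path with middle vertex $a_1$.
We have $y\to a_1$ and $a_1^{-1}ya_1=a_2$.
By Lemma~\ref{lem:path}(1), either $a_1\to a_3$ and $a_2\to a_3$,
or $a_3\to a_1$ and $a_3\to a_2$.
This proves (1) and (2) for $k=3$.

Now let $k\geqslant4$, and argue by induction.
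We may assume that $a_1\to a_2$ and $p\geqslant2$.
Indeed, if $2\leqslant p\leqslant k-2$, we number the cycle in the direction of any one of its arrows.
Otherwise we may take $p=k-1$, and Lemma~\ref{lem:forward} provides a suitable arrow.

By Lemma~\ref{lem:flip} we may reorder the sequence, keeping $p$, so that $a_1$ precedes $a_2$.
Since $p\geqslant 2$, the rest of the cycle is not a directed path from $a_1$ to $a_2$.
So we may assume that $a_1$ and $a_2$ are consecutive terms.
Put $y=a_2^{-1}a_1a_2\in M$.
A Hurwitz move and the deletion of a term replace the pair $(a_1,a_2)$ by the single term $y$.
Since $\alpha_y=\pm\alpha_{a_1}\pm\alpha_{a_2}$,
the diagram of the new sequence is the cycle $y,a_3,\ldots,a_k$,
and $p$ has decreased by one.

Lemma~\ref{lem:path}(1) for the path $(a_1,a_2,a_3)$ shows that the edge $\{y,a_3\}$
carries an arrow in the same direction as $\{a_2,a_3\}$.
The same lemma for the path $(a_2,y,a_k)$, in which $a_2\to y$ and $y^{-1}a_2y=a_1$,
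shows that $\{a_k,y\}$ carries an arrow in the same direction as $\{a_k,a_1\}$.
Thus the number of forward arrows has also decreased by one,
and the induction hypothesis applies.
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{thm:main}
Let $G$ be an Artin group of type $A$, $D$ or $E$, and let $M$ be a lattice cone in $G$.
Suppose that $M$ contains braid reflections $t_1,\ldots,t_r$
whose product is a Coxeter element.
Then $M$ is conjugate to the classical monoid or to the dual monoid.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:fact} and Theorem~\ref{thm:dual}(2), the sequence $(t_1,\ldots,t_r)$
is obtained from $(\sigma_1,\ldots,\sigma_r)$ by Hurwitz moves and a conjugation.
Hence the $\bar t_i$ generate $W$, and the diagram $\Gamma'$ of the sequence is connected.

\begin{claim}{Claim 1}
Either all edges of $\Gamma'$ are braided, or none is.
\end{claim}

\begin{proof}[Proof of Claim 1]
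Two edges with a common vertex span a path or a triangle.
By Lemma~\ref{lem:path}(2) and Proposition~\ref{prop:cycle}(1),
either both are braided or neither is.
Since $\Gamma'$ is connected, the claim follows.
\end{proof}

\begin{claim}{Claim 2}
If all edges are braided, then $M$ is conjugate to the classical monoid.
\end{claim}

\begin{proof}[Proof of Claim 2]
Apply Lemma~\ref{lem:rev}(1) to the homomorphism from the Artin monoid of $\Gamma'$ to $M$.
It shows that any two elements of that monoid have a common multiple.
By \cite{BS72} the Coxeter group of $\Gamma'$ is then finite, so $\Gamma'$ is a tree.
We can therefore choose the signs of the roots $\alpha_{t_i}$
so that their pairwise inner products are nonpositive.
They are independent and their reflections generate $W$, so they form a system of simple roots.
After renumbering the $t_i$, there is $w\in W$ with $w\bar t_iw^{-1}=\bar\sigma_i$ for all $i$.

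By Lemma~\ref{lem:flip}, the product $t_1\cdots t_r$ in the new order is still a Coxeter element,
say $gt_1\cdots t_rg^{-1}=\delta$.
Then $\bar gw^{-1}$ commutes with $\bar\delta$, so it is a power of $\bar\delta$.
Multiplying $g$ on the left by a power of $\delta$, we may assume that $\bar g=w$.
By Proposition~\ref{prop:fact}, $gt_ig^{-1}$ is the element of $T$ with image $\bar\sigma_i$,
which is $\sigma_i$.
Thus $gMg^{-1}$ contains the $\sigma_i$, and their pairwise joins are the classical ones.
By Lemma~\ref{lem:rev}(2), $gMg^{-1}$ is the classical monoid.
\end{proof}

From now on we assume that no edge is braided, so that the arrows orient $\Gamma'$.
By Proposition~\ref{prop:cycle}(2) this orientation satisfies the hypothesis of Lemma~\ref{lem:flip}.
After reordering the $t_i$ and conjugating $M$, we may therefore assume that
$t_1\cdots t_r=\delta$, and that $t_i\to t_j$ whenever $i<j$ and $t_i,t_j$ are adjacent.
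Then $t_j^{-1}t_it_j\in M$ for all $i<j$. Hence
$$
t_j^{-1}\delta=(t_j^{-1}t_1t_j)\cdots(t_j^{-1}t_{j-1}t_j)\,t_{j+1}\cdots t_r\in M,
$$
that is, every $t_j$ divides $\delta$.

\begin{claim}{Claim 3}
Every element of $T$ lies in $M$ and divides $\delta$.
\end{claim}

\begin{proof}[Proof of Claim 3]
Consider the factorizations of $\delta$ all of whose terms lie in $M$ and divide $\delta$.
We have just found one. By Theorem~\ref{thm:dual}(2) it suffices to show that
they are preserved by Hurwitz moves.
Let $a,b$ be consecutive terms of such a factorization.
If they commute, a Hurwitz move only exchanges them.
If they are adjacent, Hurwitz moves can bring them unchanged to the first two places,
so $a\to b$ by Lemma~\ref{lem:forced}.
The only new term created by a Hurwitz move on $(a,b)$ is $m=b^{-1}ab$.
It lies in $M$, and $m\pre ma=a\vee b\pre\delta$.
\end{proof}

\begin{claim}{Claim 4}
$M$ is the dual monoid.
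\end{claim}

\begin{proof}[Proof of Claim 4]
Let $M_0$ be the dual monoid. By Claim 3 it is contained in $M$.
Let $a,b\in T$ and $J=a\vee b$. Then $J\pre\delta$, so in
$$\delta=a\cdot(a^{-1}J)\cdot(J^{-1}\delta)$$
all three factors are quasipositive.
By Proposition~\ref{prop:fact} we have $a^{-1}J\in M_0$, and likewise $b^{-1}J\in M_0$.
Thus all pairs in $T$ are good, and $M=M_0$ by Lemma~\ref{lem:rev}(2).
\end{proof}

Claims 1, 2 and 4 together prove the theorem.
\end{proof}

The hypothesis on the $t_i$ cannot be omitted.
In the braid group on three strands, the elements $x=\sigma_1\sigma_2\sigma_1$ and $y=\sigma_1\sigma_2$
generate the Garside monoid $\langle x,y\mid x^2=y^3\rangle$ of~\cite{DP99},
which is a lattice cone containing no braid reflection.

\subsection{Garside structures and periodic braids}

\begin{corollary}\label{cor:two}
Up to conjugation, the classical and dual monoids are the only Garside monoids
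with group of fractions $G$ that are generated by braid reflections.
\end{corollary}

\begin{proof}
Such a monoid $M$ is a lattice cone.
By Lemma~\ref{lem:per} it contains a Coxeter element,
which is then a product of $r$ braid reflections in $M$.
Apply Theorem~\ref{thm:main}.
\end{proof}

In particular, the exponential sizes found in \cite{BGG07,LL16}
cannot be avoided by another choice of arcs.
Let $n=2d+1$, and consider any Garside monoid of $B_n$ generated by half twists,
with its smallest Garside element.
Then either the super summit set of $\varepsilon$ has $(n-2)2^{n-3}$ elements,
or that of $\varepsilon^d$ has $n{2d\choose d-1}/d$ elements.

\begin{corollary}\label{cor:eps}
If $r\geqslant 3$, the exponent sum of the Garside element of a quasipositive
Garside structure on $G$ is not coprime to $r$.
In particular, for $n\geqslant 4$, no quasipositive Garside structure on $B_n$
has Garside element $\varepsilon$.
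\end{corollary}

\begin{proof}
Let $(G,M,D)$ be quasipositive with $\gcd(r,\deg D)=1$.
By Lemma~\ref{lem:per}, some Coxeter element is a product of $r$ elements of $M$ of degree one.
These are braid reflections, so $M$ is classical or dual by Theorem~\ref{thm:main}.
Then $\deg D$ is a multiple of $rh/2$ or of $r$.
For $r\geqslant3$ neither number is coprime to $r$, a contradiction.
In $B_n$ we have $r=n-1$ and $\deg\varepsilon=n$.
\end{proof}

The bound $n\geqslant4$ is sharp, since $\varepsilon$ is conjugate to $\Delta$ for $n=3$.
The corollary also excludes $\varepsilon^k$ for $k$ coprime to $n-1$,
the $r$-th roots of $\Delta^2$ in type $D_r$ for odd $r$,
and the $14$-th roots of $\Delta^2$ in type $E_7$.

Finally, we show that Corollary~\ref{cor:two} can fail when the diagram is not simply laced.

\begin{example}\label{ex:B2}
In the Artin group $\langle a,b\mid abab=baba\rangle$ of type $B_2$, put $c=a^{-1}ba$.
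The relations
$$ac=ba,\qquad bab=cac,\qquad acb=cba$$
present the same group. Let $N$ be the monoid that they present.
This presentation is homogeneous and complemented.
The cube condition of~\cite{Deh02} holds:
for the triple $(a,b,c)$ both sides reverse to $b$,
and for $(a,c,b)$ and $(b,c,a)$ both sides reverse to the empty word.
So $N$ is left cancellative, and two elements with a common multiple have a least one.
Reading words backwards and exchanging $b$ with $c$ is an anti-automorphism of $N$,
so the same holds on the other side.

In $N$ we have $abab=acac=baba$, so $z=abab$ commutes with $a$ and $b$.
It commutes with $c$ as well, since $acz=baz=zba=azc$.
Each generator divides $z$.
Hence $N$ is a Garside monoid with Garside element $z$.
Its atoms are the three braid reflections $a$, $b$ and $c$,
whereas the classical and dual monoids of type $B_2$ have two and four atoms.
\end{example}

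\begin{thebibliography}{BGG07}

\bibitem[Bes03]{Bes03}
D.~Bessis, \emph{The dual braid monoid},
Ann. Sci. \'Ecole Norm. Sup. 36 (2003), 647--683.

\bibitem[Bes06]{Bes06}
D.~Bessis, \emph{Garside categories, periodic loops and cyclic sets},
arXiv:math/0610778.

\bibitem[Bst99]{Bst99}
M.~Bestvina, \emph{Non-positively curved aspects of Artin groups of finite type},
Geom. Topol. 3 (1999), 269--302.

\bibitem[BGG07]{BGG07}
J.~S.~Birman, V.~Gebhardt and J.~Gonz\'alez-Meneses,
\emph{Conjugacy in Garside groups III: Periodic braids},
J. Algebra 316 (2007), 746--776.

\bibitem[BKL98]{BKL98}
J.~S.~Birman, K.~H.~Ko and S.~J.~Lee,
\emph{A new approach to the word and conjugacy problems in the braid groups},
Adv. Math. 139 (1998), 322--353.

\bibitem[BW02]{BW02}
T.~Brady and C.~Watt, \emph{$K(\pi,1)$'s for Artin groups of finite type},
Geom. Dedicata 94 (2002), 225--250.

\bibitem[BT11]{BT11}
C.~Brav and H.~Thomas, \emph{Braid groups and Kleinian singularities},
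Math. Ann. 351 (2011), 1005--1017.

\bibitem[BS72]{BS72}
E.~Brieskorn and K.~Saito, \emph{Artin-Gruppen und Coxeter-Gruppen},
Invent. Math. 17 (1972), 245--271.

\bibitem[Car72]{Car72}
R.~W.~Carter, \emph{Conjugacy classes in the Weyl group},
Compositio Math. 25 (1972), 1--59.

\bibitem[Deh02]{Deh02}
P.~Dehornoy, \emph{Groupes de Garside},
Ann. Sci. \'Ecole Norm. Sup. 35 (2002), 267--306.

\bibitem[DP99]{DP99}
P.~Dehornoy and L.~Paris,
\emph{Gaussian groups and Garside groups, two generalisations of Artin groups},
Proc. London Math. Soc. 79 (1999), 569--604.

\bibitem[Del72]{Del72}
P.~Deligne, \emph{Les immeubles des groupes de tresses g\'en\'eralis\'es},
Invent. Math. 17 (1972), 273--302.

\bibitem[Gar69]{Gar69}
F.~A.~Garside, \emph{The braid group and other groups},
Quart. J. Math. Oxford 20 (1969), 235--254.

\bibitem[GM17]{GM17}
J.~Grant and B.~Marsh, \emph{Braid groups and quiver mutation},
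Pacific J. Math. 290 (2017), 77--116.

\bibitem[HK02]{HK02}
J.~W.~Han and K.~H.~Ko,
\emph{Positive presentations of the braid groups and the embedding problem},
Math. Z. 240 (2002), 211--232.

\bibitem[HuK01]{HuK01}
R.~S.~Huerfano and M.~Khovanov, \emph{A category for the adjoint representation},
J. Algebra 246 (2001), 514--542.

\bibitem[KS02]{KS02}
M.~Khovanov and P.~Seidel, \emph{Quivers, Floer cohomology, and braid group actions},
J. Amer. Math. Soc. 15 (2002), 203--271.

\bibitem[LL08]{LL08}
E.-K.~Lee and S.-J.~Lee, \emph{Notes on periodic elements of Garside groups},
arXiv:0808.0308.

\bibitem[LL11]{LL11}
E.-K.~Lee and S.-J.~Lee, \emph{Periodic elements in Garside groups},
J. Pure Appl. Algebra 215 (2011), 2295--2314.

\bibitem[LL16]{LL16}
E.-K.~Lee and S.-J.~Lee, \emph{Noncrossing partitions for periodic braids},
arXiv:1608.05879.

\bibitem[LQ21]{LQ21}
A.~Licata and H.~Queffelec,
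\emph{Braid groups of type ADE, Garside monoids, and the categorified root lattice},
Ann. Sci. \'Ec. Norm. Sup\'er. 54 (2021), 503--548.

\bibitem[Pic01]{Pic01}
M.~Picantin, \emph{The center of thin Gaussian groups},
J. Algebra 245 (2001), 92--122.

\bibitem[Pre86]{Pre86}
O.~Pretzel, \emph{On reorienting graphs by pushing down maximal vertices},
Order 3 (1986), 135--153.

\bibitem[Ser93]{Ser93}
V.~Sergiescu, \emph{Graphes planaires et pr\'esentations des groupes de tresses},
Math. Z. 214 (1993), 477--490.

\end{thebibliography}

\end{document}
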